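\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Harnack inequality]{A short proof of the Harnack
inequality for subordinate Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the scale invariant Harnack inequality of Kim and
Mimica for subordinate Brownian motions in $\R^d$, $d\ge1$. We split off a
compound Poisson process and wait for its first jump. One application of Doob's
inequality then bounds exit probabilities from above and from below by their own
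averages, and a geometric series finishes the proof. No Green function or
Poisson kernel is needed, all dimensions are treated at once, and two of the
original hypotheses can be dropped. The argument applies, in particular, to
geometric stable and relativistic geometric stable processes.
\end{abstract}

\subjclass[2020]{Primary 60J45, Secondary 60G51, 60J76}
\keywords{exit distribution, geometric stable process, harmonic function,
Harnack inequality, Meyer decomposition, subordinate Brownian motion}

\maketitle

\section*{Introduction}

Let $W$ be a Brownian motion in $\R^d$, $d\ge1$, with generator $\Delta$, and
let $S$ be a subordinator independent of $W$, with Laplace exponent
$\phi(\lambda)=-\log\E e^{-\lambda S_1}$. This note concerns the subordinate
Brownian motion $X_t=W(S_t)$. We denote by $\P_x$ its law when started at $x$, by
$j(|z|)$ its L\'evy density, and by $\tau_U$ its first exit time from an open set
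$U$.

We call $h\colon\R^d\to[0,\infty)$ harmonic in an open set $D$ when
\begin{equation}\label{eq:mvp}
 h(x)=\E_x[h(X_{\tau_U})],\qquad x\in U,
\end{equation}
for each bounded open $U$ with $\overline U\subset D$. A Harnack inequality
compares the values that a function harmonic in $B(x_0,r)$ takes on
$B(x_0,\frac r2)$. It is scale invariant if one constant serves for all
$r\in(0,1)$.

Kim and Mimica \cite{KM} proved such an inequality for a class of processes in
which $\phi$ may vary slowly at infinity. Our goal is an elementary proof of
their theorem. Typical members of the class are the following.

\smallskip
{\bf Example 1} (Geometric stable processes and their iterates)
\[
 \phi_1(\lambda)=\log(1+\lambda^{\beta/2}),\qquad
 \phi_{n+1}=\phi_1\circ\phi_n\qquad(0<\beta\le2).
\]

{\bf Example 2} (Relativistic geometric stable processes)
\[
 \phi(\lambda)=\log\big(1+(\lambda+m^{\beta/2})^{2/\beta}-m\big)
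 \qquad(0<\beta<2,\ m>0).
\]

The hypotheses of \cite{KM} are these:
\begin{itemize}
\item[{\bf(A-1)}] $S$ has a decreasing potential density;
\item[{\bf(A-2)}] $S$ has a decreasing L\'evy density of infinite total mass;
\item[{\bf(A-3)}] for some $\sigma,\lambda_0>0$ and $\delta\in(0,1]$,
\[
 \frac{\phi'(\lambda x)}{\phi'(\lambda)}\le\sigma x^{-\delta},
 \qquad x\ge1,\ \lambda\ge\lambda_0;
\]
\item[{\bf(J)}] for some $c'\ge1$, we have $j(r)\le c'j(r+1)$ whenever $r>1$.
\end{itemize}
We will use only the last two, so the following statement contains the main
theorem of \cite{KM}.

\begin{Thm}[Harnack inequality]\label{thm:main}
Let $X$ be a subordinate Brownian motion in $\R^d$, $d\ge1$, for which
{\bf(A-3)} and {\bf(J)} hold. There is $c>0$ with the following property. If
$x_0\in\R^d$, $r\in(0,1)$ and $h\colon\R^d\to[0,\infty)$ is harmonic in
$B(x_0,r)$, then
\[
 h(x_1)\le c\,h(x_2)\quad\text{for all }x_1,x_2\in B(x_0,\tfrac r2).
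\]
\end{Thm}

The key step is a two-sided mean value estimate. Let $Q_\rho$ denote convolution
with the probability density proportional to $j(\rho\vee|z|)$. Let $u(x)$ be the
probability that $X$, started at $x$, leaves $D$ by landing in a given set. We
show that, for a fixed small $\varepsilon>0$,
\begin{equation}\label{eq:intro}
 \tfrac12\inf_{B(x,R)}Q_{\varepsilon R}u\le u(x)\le
 \sup_{B(x,R)}Q_{\varepsilon R}u+2^{-d-3}\sup_{B(x,2R)}u
\end{equation}
whenever $R<1$ and $B(x,2R)\subset D$. Both bounds are read off from a single
identity, obtained by stopping $X$. Halving $\rho$ costs a factor $2^{d+2}$ in our
bound for $Q_\rho u$. The factor $2^{-d-3}$ outweighs this, so iteration removes
the last term in \eqref{eq:intro}.

The standard approach to Harnack inequalities for jump processes is due to Bass
and Levin \cite{BL}; see also \cite{SV}, and \cite{G} for unimodal L\'evy
processes with a lower scaling condition. It rests on a hitting estimate of
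Krylov--Safonov type. For geometric stable processes that estimate degenerates
at small scales, and \cite{SSV} obtained a constant depending on the radius. Scale
invariance was established for $d=1$ in \cite{GR} and for all $d$ in \cite{KM}.
The proof in \cite{KM} determines the asymptotics of four densities, estimates
the Green function of a ball up to the boundary by a maximum principle, passes to
the Poisson kernel, and then descends from $d=3$ to lower dimensions.

Two later works are closest to ours. Grzywny and Kwa\'snicki \cite{GK} treat
unimodal L\'evy processes under a scaling condition on $j$, which serves to give
\begin{equation}\label{eq:intro2}
 \int_{B(0,r)}|z|^2j(|z|)\,dz\le C\,r^{d+2}j(r).
\end{equation}
They bound harmonic functions by integral averages, using a regularized Poisson
kernel and Pruitt's estimate of mean exit times. They obtain the Harnack
inequality as a case of a boundary Harnack inequality, derived from the general
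theorem of \cite{BKK}. Malmquist \cite{Ma} gives probabilistic criteria, among
them \eqref{eq:intro2}, based on what he calls the small/large and small/flat
Meyer decompositions. He assumes $j(2r)\ge c\,j(r)$ for all $r>0$. This excludes
some processes in Theorem~\ref{thm:main}, such as
$\phi(\lambda)=\log(1+\lambda)$, for which $j$ decays exponentially.

We claim novelty for neither the condition \eqref{eq:intro2} nor the individual
devices used below. Splitting off a compound Poisson part goes back to Meyer
\cite{Me}, and the use of a flattened kernel in this problem should be credited
to \cite{Ma}. Comparing both the supremum and the infimum with one weighted
integral is familiar from nonlocal equations, see \cite{CS,RS}, and also appears
in \cite{BKK,GK}. The iteration over increasing balls is the classical one of
\cite{GG}. What we contribute is the short route: \eqref{eq:intro2} is deduced
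directly from {\bf(A-3)}, and \eqref{eq:intro} replaces all the potential theory.
No result from these papers is used in the proof.

Let us indicate why slow variation of $\phi$ causes no trouble here. For
geometric stable processes the normalizing constant of $Q_\rho$ is of order
$\log(1/\rho)$, which is much larger than $\rho^dj(\rho)\asymp1$. This mismatch is
what spoils the Krylov--Safonov estimate. In \eqref{eq:intro} the same constant
occurs on both sides, so we never need an upper bound for it.

Section~\ref{sec:prelim} lists the textbook facts on which we rely. In
Section~\ref{sec:levy} we prove \eqref{eq:intro2} and compare the averages
$Q_\rho$. Section~\ref{sec:mean} contains the proof of \eqref{eq:intro}, and
Section~\ref{sec:harnack} that of Theorem~\ref{thm:main}.

\smallskip
{\bf Notation.} We write $B(x,r)$ for the open ball, $\omega$ for the volume of
$B(0,1)$, and $a\wedge b$, $a\vee b$ for the minimum and maximum. Sets and
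functions are assumed measurable, and ``decreasing'' is meant in the weak sense.
The constants $C_1,C_2,\varepsilon$ are fixed once chosen, while $c_1,c_2$ are
local to a proof. They depend only on $d$ and $\phi$ unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

Let $\gamma\ge0$ be the drift of $S$ and $\mu$ its L\'evy measure, so that
$\int(1\wedge t)\,\mu(dt)<\infty$ and
\begin{equation}\label{eq:phi}
 \phi'(\lambda)=\gamma+\int_{(0,\infty)}te^{-\lambda t}\,\mu(dt).
\end{equation}
By \cite[Theorem 30.1]{S}, $X$ is a L\'evy process with characteristic exponent
$\gamma|\xi|^2+\int(1-\cos\langle\xi,z\rangle)\,j(|z|)\,dz$, where
\begin{equation}\label{eq:j}
 j(r)=\int_{(0,\infty)}(4\pi t)^{-d/2}e^{-r^2/(4t)}\,\mu(dt),\qquad r>0.
\end{equation}
Conditions {\bf(A-3)} and {\bf(J)} are in force from now on. The former
presupposes $\phi'>0$ and implies $\phi'(\lambda)\to0$ as $\lambda\to\infty$. Hence
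$\gamma=0$ and $\mu\ne0$, and $j$ is strictly positive and decreasing.

For an even L\'evy density $n$, the \emph{process with density} $n$ is the L\'evy
process started at $0$ with exponent
$\int(1-\cos\langle\xi,z\rangle)\,n(z)\,dz$. We need three standard facts, for
which see \cite{Be,S}.
\begin{itemize}
\item[(F1)] If $n$ vanishes outside $B(0,\rho)$, the process $Y$ with density $n$
has jumps of length at most $\rho$. It is a martingale with
$\E|Y_t|^2=t\int|z|^2n(z)\,dz$, so Doob's inequality gives
\[
 \P\Big(\sup_{s\le t}|Y_s|\ge R\Big)\le\frac t{R^2}\int|z|^2n(z)\,dz .
\]
\item[(F2)] If $\Lambda=\int n(z)\,dz\in(0,\infty)$, the process $Z$ with density
$n$ is compound Poisson. It stays at $0$ until an exponential time $\zeta$ of mean
$1/\Lambda$, and $Z_\zeta$ is independent of $\zeta$ with probability density
$n/\Lambda$.
\item[(F3)] (Strong Markov property.) The increments of a L\'evy process after a
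finite stopping time are independent of the past and have the same law as the
increments after time $0$.
\end{itemize}

We take $\tau_D=\inf\{t\ge0:X_t\notin D\}$. For a starting point in the open set
$D$, this agrees with the infimum over $t>0$. If $D$ is bounded, then
$\tau_D<\infty$ almost surely, because $j>0$ and so $X$ eventually makes a jump
longer than the diameter of $D$.

\section{Subordinator and L\'evy density}\label{sec:levy}

The first lemma contains all that we need from {\bf(A-3)}.

\begin{Lem}\label{lem:moment}
There is $C_1>0$ such that
\begin{equation}\label{eq:moment}
 \int_{B(0,r)}|z|^2j(|z|)\,dz\le C_1r^{d+2}j(r),\qquad 0<r\le3 .
\end{equation}
\end{Lem}

\begin{proof}
Fix $a\ge1$ with $\sigma a^{-\delta}\le\frac1{2e}$. It suffices to consider
$r\le(a\lambda_0)^{-1/2}$. Indeed, for the remaining $r\le3$ the left side of
\eqref{eq:moment} is bounded and $r^{d+2}j(r)$ is bounded away from zero. Put
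\[
 A=\int_{(0,r^2]}t\,\mu(dt)<\infty,\qquad
 H=r^{d+2}\int_{(r^2,\infty)}t^{-d/2}\,\mu(dt),
\]
and let $c_1=\sup_{s>0}s^{1+d/2}e^{-s/a}$. By \eqref{eq:phi} and {\bf(A-3)},
applied with $\lambda=r^{-2}/a$ and $x=a$,
\[
 2A\le2e\,\phi'(r^{-2})\le\phi'(r^{-2}/a)
 \le A+\int_{(r^2,\infty)}te^{-t/(ar^2)}\,\mu(dt)\le A+c_1H .
\]
Thus $A\le c_1H$. The Gaussian density $(4\pi t)^{-d/2}e^{-|z|^2/(4t)}$ has second
moment $2dt$ and is at most $t^{-d/2}$. Using the first property for $t\le r^2$
and the second for $t>r^2$, we get from \eqref{eq:j}
\[
 \int_{B(0,r)}|z|^2j(|z|)\,dz\le2dA+\omega H\le(2dc_1+\omega)H .
\]
Finally, restricting the integral \eqref{eq:j} to $t>r^2$ shows that
$H\le(4\pi)^{d/2}e^{1/4}r^{d+2}j(r)$.
\end{proof}

For $\rho>0$ and $f\ge0$ define
\[
 q_\rho(z)=j(\rho\vee|z|),\qquad \Lambda_\rho=\int_{\R^d}q_\rho(z)\,dz,\qquad
 Q_\rho f(x)=\frac1{\Lambda_\rho}\int_{\R^d}f(z)\,q_\rho(z-x)\,dz .
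\]
Clearly $\Lambda_\rho$ is finite, decreases in $\rho$, and satisfies
\begin{equation}\label{eq:rate}
 \Lambda_\rho\ge\omega\rho^dj(\rho).
\end{equation}

\begin{Lem}\label{lem:compare}
There is $C_2>0$ such that, for $0<\rho\le\rho'\le r<1$ and $f\ge0$,
\[
 Q_\rho f(x)\le C_2\,(r/\rho)^{d+2}\,Q_{\rho'}f(y),\qquad x,y\in B(0,r).
\]
\end{Lem}

\begin{proof}
Let $z\in\R^d$ and $s=\rho\vee|z-x|$. Then $q_\rho(z-x)=j(s)$, and
$q_{\rho'}(z-y)\ge j(s+2r)$ because $\rho'\vee|z-y|\le s+2r$. Since
$\Lambda_\rho\ge\Lambda_{\rho'}$, it is enough to show that
\[
 j(s)\le C_2\,(r/\rho)^{d+2}j(s+2r).
\]
If $s>1$, then {\bf(J)} gives $j(s)\le(c')^2j(s+2)\le(c')^2j(s+2r)$. If $s\le1$,
then monotonicity of $j$ and Lemma~\ref{lem:moment} give
\[
 \frac{d\omega}{d+2}\,s^{d+2}j(s)\le\int_{B(0,s+2r)}|w|^2j(|w|)\,dw
 \le C_1(s+2r)^{d+2}j(s+2r),
\]
and it remains to note that $(s+2r)/s\le3r/\rho$.
\end{proof}

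\section{Mean value estimates}\label{sec:mean}

Fix $\varepsilon\in(0,1)$ so small that $C_1\varepsilon^2/\omega\le2^{-d-3}$.

\begin{Prop}\label{prop:mean}
Let $D$ be a bounded open set, let $F\subset\R^d$, and put
$u(y)=\P_y(X_{\tau_D}\in F)$ for $y\in\R^d$. If $0<R<1$ and $B(x,2R)\subset D$, then
\[
 \tfrac12\inf_{B(x,R)}Q_{\varepsilon R}u\le u(x)\le
 \sup_{B(x,R)}Q_{\varepsilon R}u+2^{-d-3}\sup_{B(x,2R)}u .
\]
\end{Prop}

\begin{proof}
Put $\rho=\varepsilon R$. The function $j(|z|)-q_\rho(z)$ is non-negative and
vanishes outside $B(0,\rho)$. Let $Y$ and $Z$ be independent processes with
densities $j(|z|)-q_\rho(z)$ and $q_\rho(z)$, respectively. Their exponents add up
to that of $X$, so we may take $X=x+Y+Z$. Let $\zeta$ be the first jump time of $Z$
and
\[
 T=\inf\{t\ge0:|Y_t|\ge R\}.
\]
By (F2), the three objects $Y$, $\zeta$, $Z_\zeta$ are independent, and in
particular $\P(T=\zeta)=0$.

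For $t<T\wedge\zeta$ we have $X_t=x+Y_t\in B(x,R)\subset D$, so
$T\wedge\zeta\le\tau_D$. Applying (F3) to the L\'evy process $(Y,Z)$, we obtain
$u(x)=\E[u(X_{T\wedge\zeta})]$. Now $X_\zeta=x+Y_\zeta+Z_\zeta$, and $Z_\zeta$ has
probability density $q_\rho/\Lambda_\rho$. Integrating out $Z_\zeta$ gives
\begin{equation}\label{eq:identity}
 u(x)=\E\big[Q_\rho u(x+Y_\zeta);\,\zeta<T\big]+\E\big[u(x+Y_T);\,T<\zeta\big].
\end{equation}
In the first term $|Y_\zeta|<R$. In the second $|Y_T|\le R+\rho<2R$, since the
jumps of $Y$ are no longer than $\rho$. Both inequalities therefore follow from
\eqref{eq:identity} once we know that $\P(T<\zeta)\le2^{-d-3}$, which also gives
$\P(\zeta<T)\ge\frac12$.

To see this, condition on $\zeta$ and use (F1), \eqref{eq:moment} and
\eqref{eq:rate}:
\[
 \P(T<\zeta)\le\frac{\E\zeta}{R^2}\int_{B(0,\rho)}|z|^2j(|z|)\,dz
 \le\frac{C_1\rho^{d+2}j(\rho)}{R^2\Lambda_\rho}
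 \le\frac{C_1\varepsilon^2}{\omega}\le2^{-d-3}.\qedhere
\]
\end{proof}

\section{Exit distribution and Harnack inequality}\label{sec:harnack}

We first compare the exit distributions from a ball. Exit probabilities are
bounded by $1$, so no a priori boundedness or continuity of harmonic functions
will be required.

\begin{Prop}\label{prop:exit}
For each $b\in(0,1)$ there is $c=c(b)>0$ such that
\[
 \P_{x_1}(X_{\tau_{B(0,r)}}\in F)\le c\,\P_{x_2}(X_{\tau_{B(0,r)}}\in F)
\]
for all $r\in(0,1)$, $x_1,x_2\in B(0,br)$ and $F\subset\R^d$.
\end{Prop}

\begin{proof}
Let $D=B(0,r)$ and $u(y)=\P_y(X_{\tau_D}\in F)$. For $k\ge0$ put
\[
 r_k=r-2^{-k}(1-b)r,\qquad R_k=2^{-k-2}(1-b)r,\qquad M_k=\sup_{B(0,r_k)}u\le1 .
\]
Then $r_0=br$, and $B(x,2R_k)\subset B(0,r_{k+1})\subset D$ for $x\in B(0,r_k)$. Let
$I=\inf_DQ_{\varepsilon R_0}u$. By Lemma~\ref{lem:compare},
\[
 \sup_DQ_{\varepsilon R_k}u\le c_1\,2^{k(d+2)}I,\qquad\text{where }\
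 c_1=C_2\Big(\frac4{\varepsilon(1-b)}\Big)^{d+2}.
\]
The upper bound of Proposition~\ref{prop:mean} now gives
$M_k\le c_1\,2^{k(d+2)}I+2^{-d-3}M_{k+1}$, that is,
\[
 2^{-k(d+3)}M_k-2^{-(k+1)(d+3)}M_{k+1}\le c_1\,2^{-k}I .
\]
Summing over $k\ge0$ and using $M_k\le1$, we get $M_0\le2c_1I$. The lower bound of
Proposition~\ref{prop:mean}, with $R=R_0$, gives $I\le2u(x_2)$. Hence
$u(x_1)\le M_0\le4c_1u(x_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translation invariance we may assume $x_0=0$. Let $U=B(0,\frac{3r}4)$ and
$x_1,x_2\in B(0,\frac r2)$. Proposition~\ref{prop:exit}, with radius $\frac{3r}4$
and $b=\frac23$, says that the law of $X_{\tau_U}$ under $\P_{x_1}$ is at most $c$
times its law under $\P_{x_2}$. Since $h\ge0$, \eqref{eq:mvp} yields
\[
 h(x_1)=\E_{x_1}[h(X_{\tau_U})]\le c\,\E_{x_2}[h(X_{\tau_U})]=c\,h(x_2).\qedhere
\]
\end{proof}

\begin{Rem}
Subordination plays no role after Lemma~\ref{lem:moment}. The same proof
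applies to every symmetric pure jump L\'evy process whose L\'evy density is
$j(|z|)$, with $j$ positive, decreasing, and satisfying \eqref{eq:moment} and
{\bf(J)}. The Harnack constant then depends only on $d$, $C_1$ and $c'$.
\end{Rem}

\end{document}
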